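\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Var}{Var}

\title{The Sample Complexity of Optimal Stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the last success problem, a constant number of samples from each distribution suffices to approach the winning probability $1/e$, however long the sequence is. This paper determines which families of winning events admit guarantees that do not depend on the length. We consider all stopping problems with independent inputs whose winning events come from a family $\cF$. The number of samples per distribution needed to come within $\epsilon$ of the optimal policy on every instance is $\Theta((d+\log\ell)/\epsilon^2)$, where $d$ is the VC dimension and $\ell$ is the dual Littlestone dimension of $\cF$. If $\ell$ is infinite, no constant suffices. The optimal rate is attained by ordinary backward induction on the empirical distributions. For problems with any number of decisions, the same policy needs $O(\log(1+Z)/\epsilon^2)$ samples when at most $Z$ action sequences win in hindsight, and this is also best possible. In particular, Bruss's policy with empirical odds from $m\ge2$ samples loses at most $1/\sqrt{m-1}$ on every instance of the last success problem.
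\end{abstract}

\section{Introduction}
Suppose that you park on the same one-way street every week and remember which spaces were free on your recent trips. Today you may want the last free space. On another day you may accept any of the last three, or any space within sight of the last one. How many trips must you remember to do almost as well as a driver who knows the probability that each space is free? For which goals is the answer independent of the length of the street?

The first goal gives the \emph{last success problem}: we observe $n$ independent Bernoulli trials and win by stopping on the final success. When the success probabilities $p_i$ are known, Bruss~\cite{B00} showed that it is optimal to stop at the first success after which the odds $p_i/(1-p_i)$ sum to less than one. This policy wins with probability at least $1/e$ if the sum of all the odds is at least one~\cite{B03}. Yoshinaga and Kawase~\cite{YK24} replaced knowledge of the probabilities by $m$ samples of each trial. They gave a policy with the optimal guarantee $1/4$ for $m=1$, and proved the following for general $m$.

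\begin{thm}[Yoshinaga and Kawase~\cite{YK24}]\label{thm:YK}
Some policy with $m$ samples per trial wins with probability at least $1/e-O(m^{-1/4})$ whenever the odds sum to at least one. The error does not depend on $n$.
\end{thm}

This theorem raises three questions. Can we compete with the optimal policy of each instance, which may win far more often than $1/e$? Does the obvious method work, namely estimating every distribution and optimizing for the estimates? Yoshinaga and Kawase avoid it because the $n$ estimation errors might accumulate. Most importantly, what property of the goal makes $n$ disappear? Their proof uses the threshold form of Bruss's policy, and optimal policies for other goals need have no such form.

\paragraph*{Our Contributions}
We answer these questions for stopping problems that end in a win or a loss. In our model, independent inputs determine an outcome. After each input, the decision maker may stop and bet that the outcome lies in the event currently on offer. The offered events belong to a family $\cF$. For the last success problem, the outcome is the index of the last success and the events are singletons.

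Our main result is that the minimax loss against the optimal policy, with $m$ samples per input, is
\[
\Theta\Biggl(\min\Biggl\{1,\sqrt{\frac{d+\ln(1+\ell)}{m}}\Biggr\}\Biggr)
\]
for every nontrivial family $\cF$, with absolute constants (Theorem~\ref{thm:main}). Here $d$ is the VC dimension of $\cF$ and $\ell$ is its dual Littlestone dimension. The term $d$ is the usual cost of selecting one event from data. The term $\ln(1+\ell)$ is the entire additional cost of selecting it online. The upper bound holds for every problem and is attained by the \emph{plug-in policy}, which runs backward induction on the empirical distributions. The lower bound concerns the hardest problem with events in $\cF$; a particular problem may be easier.

The upper bound has three steps. We first show that the largest estimation error along the actual sequence is essentially no greater than along one of the sample sequences, where the estimates form a martingale. We then show that the conditional distribution of the outcome makes only $O(\ell/\epsilon^2)$ moves of size $\epsilon$ in expectation. Finally, we use these moves to chain over time.

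We also treat problems with arbitrarily many decisions. If at most $Z\ge1$ action sequences win in hindsight, the plug-in policy loses $O(\sqrt{\ln(1+Z)/m})$, which is optimal (Theorem~\ref{thm:multi}). For $Z=1$ the loss is at most $1/\sqrt{m-1}$. This covers the last success problem and the problem of selecting the maximum of non-identical variables, in fixed or random order. It improves the rate in Theorem~\ref{thm:YK} and does so against the stronger benchmark (Corollary~\ref{cor:last}).

\subsection{Related work}
Much of the work on stopping with samples concerns worst-case guarantees. Rubinstein et al.~\cite{RWW20} obtained the optimal prophet inequality from one sample, and Nuti and Vondr\'ak~\cite{NV23} studied the single sample secretary problem. Cristi and Ziliotto~\cite{CZ24} showed that constantly many samples nearly attain the optimal ratios of the random order and free order prophet inequalities.

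The closest results use the optimal policy as the benchmark. Guo et al.~\cite{GHTZ21} analyzed optimization over the product of the empirical distributions. They proved that $\tilde O(nk/\epsilon^2)$ samples suffice when the supports have size $k$, and that $\tilde O(n/\epsilon^2)$ suffice for strongly monotone problems. Jin et al.~\cite{JKMS24} removed the dependence on $n$ for the single choice prophet problem with values in $[0,1]$, using a backward martingale of estimation errors. There the reward is known at the moment of stopping, whereas ours depends on the future. Our Lemma~\ref{lem:known} extends their result, in expectation, to rewards that depend on the whole history and on the samples of later inputs. Paindaveine~\cite{P26} proved the asymptotic minimax optimality of a plug-in rule for the last success problem with identical trials, where one parameter is learned online.

Other related results include the optimality of the plug-in method for tabular Markov decision processes~\cite{AKY20}, VC bounds for inventory policies~\cite{XMX24}, and uniform laws for product distributions without sequential decisions~\cite{HMS26}. Littlestone's dimension~\cite{L88} is known to govern online classification and uniform martingale laws~\cite{RST15,ABDMNY21}. We use the latter as a tool. The dimension enters those sample bounds linearly, while its dual enters ours only logarithmically.

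\section{Preliminaries}
\subsection{Model}
We write $[n]=\{1,\dots,n\}$, $x_{\le t}=(x_1,\dots,x_t)$, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The letters $c$ and $C$ denote positive absolute constants that may change from line to line.

The inputs $X_1,\dots,X_n$ are independent, with unknown distributions $D_1,\dots,D_n$ on arbitrary measurable spaces. We are given samples $Y_{t,j}\sim D_t$ for $t\in[n]$ and $j\in[m]$, independent of each other and of the inputs. Let $\hat D_t$ be the empirical distribution of $Y_{t,1},\dots,Y_{t,m}$. We call $Y^j=(Y_{1,j},\dots,Y_{n,j})$ the $j$th sample sequence.

Let $\cF$ be a family of subsets of a set $\Omega$. We assume that $\cF$ contains $\emptyset$, which stands for the absence of an offer, and at least two other sets. An \emph{$\cF$-stopping problem} specifies $n$, the input spaces, an \emph{outcome} $\omega(x_{\le n})\in\Omega$, and \emph{offers} $F_t(x_{\le t})\in\cF$. These maps are known and measurable. To avoid measurability questions, we assume that they take finitely many values; no bound depends on how many. The inputs are revealed in order. Stopping at time $t$ wins if $\omega(X_{\le n})\in F_t(X_{\le t})$, and never stopping loses.

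Let $\OPT$ be the optimal winning probability when the distributions are known. The \emph{regret} of a policy is $\OPT$ minus its winning probability, averaged over the samples. Define
\[
\Reg_m(\cF)=\sup_{\text{$\cF$-stopping problems}}\ \inf_{\text{randomized policies}}\ \sup_{D_1,\dots,D_n}\text{regret}.
\]

A quantity attached to time $t$ is \emph{admissible} if it depends on the inputs and samples only through $x_{\le t}$ and $\hat D_{t+1},\dots,\hat D_n$. The \emph{plug-in policy} takes, after each history $x_{\le t}$, a decision that is optimal if the later inputs have distributions $\hat D_{t+1},\dots,\hat D_n$. The history need not occur among the samples. Ties may be broken by any admissible rule. Let $\hat V$ be the optimal value under $\prod_t\hat D_t$, and let $W$ be the true value of the plug-in policy given the samples. The empirical value of a fixed policy is an unbiased estimate of its true value. Hence $\E\hat V\ge\OPT$, and
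\begin{equation}\label{eq:regret}
\text{the regret of the plug-in policy is at most }\E[\hat V-W].
\end{equation}

The \emph{VC dimension} $d$ is the largest size of a set on which $\cF$ induces every subset. The \emph{dual Littlestone dimension} $\ell$ is the largest $L$ for which there are events $G_z\in\cF$, indexed by binary strings of length less than $L$, and outcomes $y_z\in\Omega$, indexed by $z\in\{0,1\}^L$, such that
\begin{equation}\label{eq:tree}
y_z\in G_{z_{<t}}\iff z_t=1\qquad\text{for all }z\in\{0,1\}^L\text{ and }t\in[L].
\end{equation}
Both dimensions are at least one and may be infinite. We set
\[
h=d+\ln(1+\ell).
\]

Suppose, for example, that each outcome lies in at most $Z$ events. Then $2^{d-1}\le Z$. Also $\ell\le Z$, since the events along the all-ones branch of~\eqref{eq:tree} are distinct. Thus $h=O(\ln(1+Z))$. Any stopping problem with at most $Z$ winning times has this form: take the set of winning times as the outcome. If instead we must stop within a given distance of some target index, the events are intervals in $\{0,\dots,n\}$. Then $d\le2$ and $\ell\le\log_2(n+1)$, so $h=O(\ln\ln n)$. Finally, the half-lines $(-\infty,a]$ in $\mathbb R$ have $d=1$ and $\ell=\infty$.

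\subsection{Basic observations}
We first show that both terms of $h$ are necessary. The proof uses the standard methods of Assouad and Fano.

\begin{prop}\label{prop:lower}
For all $\cF$ and $m\ge1$, we have $\Reg_m(\cF)\ge c\min\{1,\sqrt{h/m}\}$.
\end{prop}
\begin{proof}
We use the fact that the Kullback--Leibler divergence of a coin of bias $1/2\pm\epsilon$ from a fair coin is at most $4\epsilon^2$.

Consider first an auxiliary task. For $\theta\in\{0,1\}^k$, give $(i,b)\in[k]\times\{0,1\}$ probability $(1/2+\epsilon)/k$ if $b=\theta_i$, and $(1/2-\epsilon)/k$ otherwise. We must guess $\theta$ from $m$ draws, and each wrong bit costs $2\epsilon/k$. Take $\epsilon=\min\{1/2,\sqrt{k/(32m)}\}$. For two vectors differing only in bit $i$, compare each with the distribution in which pair $i$ is fair. Pinsker's inequality then bounds the total variation distance between the laws of their samples by $\sqrt{8m\epsilon^2/k}\le1/2$. For uniform $\theta$, each bit is therefore wrong with probability at least $1/4$, and the expected cost is at least $\epsilon/2$.

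Every family realizes this task with $k=1$. Choose nonempty $F,F'\in\cF$ with $F'\not\subseteq F$, and points $y\in F$ and $y'\in F'\setminus F$. Let $X_1$ be constant and offer $F$. Let $X_2$ be a coin. If $X_2=1$, the outcome is $y'$ and we offer $F'$. Otherwise the outcome is $y$ and we offer $\emptyset$. The first decision is a guess of the more likely side of the coin.

The task can also be realized whenever $2k\le d$. Take shattered points $y_{i,b}$. During $2^k$ steps with constant inputs, offer for each $s\in\{0,1\}^k$ an event whose trace on these points is $\{y_{i,s_i}:i\in[k]\}$. The last input is the outcome $y_{i,b}$, and the last offer is $\emptyset$. Never stopping is no better than any guess. These two constructions give $\Reg_m(\cF)\ge c\min\{1,\sqrt{d/m}\}$, which suffices if $\ell\le3$.

Now take an integer $L$ with $4\le L\le\ell$ and a tree as in~\eqref{eq:tree}. The inputs are a constant followed by coins $B_1,\dots,B_L$, and the outcome is $y_B$. Offer $G_{B_{<t}}$ at each time $t\le L$, and $\emptyset$ at time $L+1$. Stopping at time $t\le L$ wins exactly when the next coin $B_t$ equals one. Let a uniformly random coin $J$ have bias $1/2+\epsilon$ and let the others be fair, where
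\[
\epsilon=\min\Bigl\{1/2,\ \sqrt{\ln L/(16(m+1))}\Bigr\}.
\]
A stopping time $\tau$ has average regret at least $\epsilon\Pr[\tau\ne J]$. It is determined by at most $m+1$ tosses of each coin and by private randomness. Fano's inequality gives
\[
\Pr[\tau=J]\le\frac{4(m+1)\epsilon^2+\ln2}{\ln L}\le\frac34.
\]
Hence $\Reg_m(\cF)\ge\epsilon/4$. The larger of our two lower bounds proves the claim.
\end{proof}

The next lemma explains why estimation errors do not accumulate. It gives a potential whose expectation cannot increase when one argument is averaged empirically and the other exactly. Such potentials are in the spirit of Burkholder's method for martingale inequalities~\cite{Bu84}.

\begin{lemma}\label{lem:quad}
Let $m\ge2$, $b\in\mathbb R$, and $\Phi_b(v,w)=(v-w)^2+(v-b)^2/(m-1)$. Let $Q$ and $R$ be bounded random variables, and let $\bar Q$ be the average of $m$ independent copies of $Q$. Then $\E\Phi_b(\bar Q,\E R)\le\E\Phi_b(Q,R)$.
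\end{lemma}
\begin{proof}
The left side equals $\Phi_b(\E Q,\E R)+\Var(Q)/(m-1)$. The right side equals the same quantity plus $\Var(Q-R)$.
\end{proof}

\section{Single choice model}
In this section we prove our main result.

\begin{thm}\label{thm:main}
For every family $\cF$ and every $m\ge1$,
\[
c\min\bigl\{1,\sqrt{h/m}\bigr\}\le\Reg_m(\cF)\le C\min\bigl\{1,\sqrt{h/m}\bigr\}.
\]
The plug-in policy satisfies the upper bound in every $\cF$-stopping problem and for all distributions.
\end{thm}

The lower bound is Proposition~\ref{prop:lower}. For the upper bound, fix a problem and its distributions. We may assume $m\ge2h$, and we may replace $\Omega$ by the finite range of $\omega$, which increases neither dimension.

Given $x_{\le t}$, let $\mu_t$ be the distribution of the outcome when the later inputs are drawn from $\prod_{u>t}D_u$. Define $\hat\mu_t$ in the same way with $\prod_{u>t}\hat D_u$. For a signed measure $\nu$, put $\|\nu\|_\cF=\max_{F\in\cF}|\nu(F)|$. The estimation error
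\[
\Delta_t(x_{\le t})=\|\hat\mu_t-\mu_t\|_\cF\in[0,1]
\]
is admissible. We must control it at all times at once, without a union bound over $t$.

\subsection{Replacing the actual sequence by a sample sequence}
We begin with rewards that are determined at the moment of stopping.

\begin{lemma}\label{lem:known}
Suppose that stopping at time $t$ earns an admissible reward $\gamma_t\in[0,1]$, and that never stopping earns zero. Let $v_0$ be the optimal value under $\prod_t\hat D_t$. Let $w_0$ be the value under $\prod_tD_t$ of the policy given by this backward induction, with admissible tie-breaking. Then $\E(v_0-w_0)^2\le1/(m-1)$.
\end{lemma}
\begin{proof}
Let $v_t(x_{\le t})$ and $w_t(x_{\le t})$ be the empirical and true values of continuing past time $t$ with this policy. Thus $v_n=w_n=0$. Set $(Q_t,R_t)=(\gamma_t,\gamma_t)$ if the decision at $x_{\le t}$ is to stop, and $(Q_t,R_t)=(v_t,w_t)$ otherwise. All these quantities are admissible. The policy stops only if $v_t\le\gamma_t\le1$, so in both cases
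\[
\Phi_1(Q_t,R_t)\le\Phi_1(v_t,w_t).
\]
Moreover, $v_{t-1}=\int Q_t\,d\hat D_t$ and $w_{t-1}=\int R_t\,dD_t$. Fix $x_{<t}$ and the samples of the inputs after $t$. Then $Q_t$ and $R_t$ are fixed functions of $x_t$. Lemma~\ref{lem:quad} bounds the expectation of $\Phi_1(v_{t-1},w_{t-1})$ over the samples of input $t$ by $\int\Phi_1(Q_t,R_t)\,dD_t$. Averaging over the other samples and over $x_{<t}\sim\prod_{u<t}D_u$, and iterating, we obtain $\E\Phi_1(v_0,w_0)\le\Phi_1(0,0)=1/(m-1)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
The regret of the plug-in policy is at most $\E\max_t\Delta_t(Y^1_{\le t})+2/\sqrt{m-1}$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:known} with $\gamma_t=\hat\mu_t(F_t)$. The resulting policy is the plug-in policy, and $v_0=\hat V$. The true probability of winning by stopping at time $t$ is $\mu_t(F_t)\ge\gamma_t-\Delta_t$. By~\eqref{eq:regret}, the regret is at most
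\[
\frac1{\sqrt{m-1}}+\E\max_t\Delta_t(X_{\le t}).
\]
Next, fix $\lambda\in[0,1]$ and apply Lemma~\ref{lem:known} with $\gamma_t=\mathbf 1[\Delta_t>\lambda]$. Break ties so that the policy stops exactly when $\gamma_t=1$. Now $v_0$ and $w_0$ are the probabilities that $\max_t\Delta_t>\lambda$ under the empirical and true input distributions. Given $\hat D_1,\dots,\hat D_n$, the sequence $Y^1$ has distribution $\prod_t\hat D_t$, because the samples of each input can be permuted separately. Therefore
\[
\Pr\bigl[\max_t\Delta_t(X_{\le t})>\lambda\bigr]\le\Pr\bigl[\max_t\Delta_t(Y^1_{\le t})>\lambda\bigr]+\frac1{\sqrt{m-1}}.
\]
Integrating over $\lambda$ completes the proof.
\end{proof}

\subsection{Counting the moves of the conditional distribution}
This subsection concerns only the martingale $\mu_0,\dots,\mu_n$ along a sequence $X\sim\prod_tD_t$. Fix $\epsilon\in(0,1]$. Put $\tau_0=0$, and let $\tau_i$ be the first time $t>\tau_{i-1}$ with $\|\mu_t-\mu_{\tau_{i-1}}\|_\cF>\epsilon$, if there is one. We call $\tau_1,\tau_2,\dots$ the \emph{$\epsilon$-moves} and denote their number by $N$.

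We use the following uniform martingale law. It combines the symmetrization theorem of Rakhlin et al.~\cite{RST15} with the sequential Rademacher bound of Alon et al.~\cite{ABDMNY21}. If $\mathcal G$ is a class of $\{0,1\}$-valued functions of Littlestone dimension at most $\ell$, and $G_1,\dots,G_L$ are points of their domain adapted to a filtration $(\mathcal A_i)$, then
\begin{equation}\label{eq:ulln}
\E\sup_{g\in\mathcal G}\sum_{i=1}^L\bigl(g(G_i)-\E[g(G_i)\mid\mathcal A_{i-1}]\bigr)\le C\sqrt{\ell L}.
\end{equation}

\begin{lemma}\label{lem:moves}
$\E N\le C\ell/\epsilon^2$.
\end{lemma}
\begin{proof}
For $i\le N$, choose by a fixed rule a set $G_i$, either a member of $\cF$ or the complement of one, with $\mu_{\tau_i}(G_i)-\mu_{\tau_{i-1}}(G_i)>\epsilon$. For $i>N$, put $\tau_i=n$ and $G_i=\emptyset$. Let $\mathcal A_i$ be the history up to $\tau_i$, and let $\psi_i(y)=\Pr[y\in G_i\mid\mathcal A_{i-1}]$ for $y\in\Omega$. Given $\mathcal A_i$, the outcome $\omega=\omega(X)$ has distribution $\mu_{\tau_i}$. Hence
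\[
\Pr[\omega\in G_i]=\E\mu_{\tau_i}(G_i),\qquad
\E\psi_i(\omega)=\E\sum_y\mu_{\tau_{i-1}}(\{y\})\psi_i(y)=\E\mu_{\tau_{i-1}}(G_i).
\]
The functions $G\mapsto\mathbf 1[y\in G]$, for $y\in\Omega$, have Littlestone dimension at most $\ell$. Indeed, complementing an event in~\eqref{eq:tree} only exchanges two subtrees. By~\eqref{eq:ulln},
\[
\epsilon L\Pr[N\ge L]\le\E\sum_{i=1}^L\bigl(\mathbf 1[\omega\in G_i]-\psi_i(\omega)\bigr)\le C\sqrt{\ell L}.
\]
Thus $\Pr[N\ge L]\le1/2$ for some $L=O(\ell/\epsilon^2)$ that does not depend on the problem. The same argument applies conditionally on the history at any move. It follows that $\Pr[N\ge jL]\le2^{-j}$, and so $\E N\le2L$.
\end{proof}

A move can be much larger than $\epsilon$. We therefore divide time into intervals in which a move is unlikely. Let $b_u=b_u(X_{\le u})$ indicate that $u$ is an $\epsilon$-move. Put $q_u=\E[b_u\mid X_{<u}]$ and $A_t=\sum_{u\le t}q_u$. Call $t\in\{0,\dots,n\}$ an \emph{$\epsilon$-checkpoint} if $t=n$, or $t$ is an $\epsilon$-move, or $\lfloor A_{t+1}/\epsilon\rfloor>\lfloor A_t/\epsilon\rfloor$. Whether $t$ is a checkpoint is determined by $X_{\le t}$.

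\begin{lemma}\label{lem:check}
The expected number of $\epsilon$-checkpoints is at most $C\ell/\epsilon^3$. If $t\le s$ and none of $t,\dots,s-1$ is an $\epsilon$-checkpoint, then
\[
\|\mu_s-\mu_t\|_\cF\le2\epsilon+\sum_{t<u\le s}b_u,\qquad
\sum_{t<u\le s}b_u\le1,\qquad
\sum_{t<u\le s}q_u\le\epsilon.
\]
\end{lemma}
\begin{proof}
There are at most $1+N+A_n/\epsilon$ checkpoints, and $\E A_n=\E N$. So Lemma~\ref{lem:moves} gives the first claim. If $(t,s]$ contains no move, then $\mu_t$ and $\mu_s$ are within $\epsilon$ of the same $\mu_{\tau_i}$. Otherwise we use $\|\mu_s-\mu_t\|_\cF\le1$. The only possible move in $(t,s]$ is $s$. Finally, $\lfloor A_s/\epsilon\rfloor=\lfloor A_t/\epsilon\rfloor$.
\end{proof}

\subsection{Chaining over the checkpoints}
We need two estimates for independent samples. If $S$ is a sum of independent $[0,1]$-valued variables with $\E S\le a$, then $\E e^S\le e^{2a}$. Hence $\Pr[S>2a+x]\le e^{-x}$, and
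\begin{equation}\label{eq:chernoff}
\|S\|_p\le2a+p\qquad(p\ge1).
\end{equation}
The second estimate is a localized form of the VC inequality.

\begin{lemma}\label{lem:static}
Let $\nu_1,\dots,\nu_m$ be independent and identically distributed random probability measures on $\Omega$, with mean $\bar\nu$. Suppose that $\E\|\nu_1-\bar\nu\|_\cF\le\eta$. For $p\ge\max\{2,d\}$,
\[
\Bigl(\E\Bigl\|\frac1m\sum_{j=1}^m(\nu_j-\bar\nu)\Bigr\|_\cF^p\Bigr)^{1/p}\le C\sqrt{\frac pm}\,\Bigl(\eta+\frac pm\Bigr)^{1/4}.
\]
\end{lemma}
\begin{proof}
By symmetrization, we may multiply the summands by independent uniform signs at the cost of a factor two. Condition on $\nu_1,\dots,\nu_m$, and consider the vectors $g_F=(\nu_j(F)-\bar\nu(F))_{j\in[m]}$ with the norm $|g|^2=\frac1m\sum_jg_j^2$. They satisfy
\[
|g_F|^2\le r^2:=\frac1m\sum_j\|\nu_j-\bar\nu\|_\cF\le1,\qquad
|g_F-g_{F'}|^2\le4\rho(F\triangle F'),
\]
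where $\rho=\frac12\bar\nu+\frac1{2m}\sum_j\nu_j$ is a probability measure. By Haussler's theorem~\cite{H95}, for $0<\delta\le1$ the family $\cF$ has a $\delta$-net of size at most $e(d+1)(2e/\delta)^d$ for the distance $\rho(F\triangle F')$. The logarithm of the covering number of $\{g_F\}$ at radius $u\le2$ is thus at most $Cd\ln(4/u)$. Dudley's inequality with its subgaussian tail~\cite[Section~8.1]{V18} bounds the $L^p$ norm over the signs by
\[
\frac C{\sqrt m}\Bigl(r\sqrt p+\int_0^{2r}\sqrt{d\ln(4/u)}\,du\Bigr)\le C\sqrt{\frac pm}\,\sqrt r.
\]
Finally, $\|\sqrt r\|_p\le\|r^2\|_p^{1/4}\le(2\eta+p/m)^{1/4}$ by~\eqref{eq:chernoff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:transfer}, it remains to show that $\E\max_t\Delta_t(Y^1_{\le t})\le C\sqrt{h/m}$. In this proof, all histories, moves and checkpoints refer to $Y^1$. This sequence has distribution $\prod_tD_t$, so Lemma~\ref{lem:check} applies.

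Let $\cH_t$ be generated by $Y^1_{\le t}$ and all the empirical distributions. Given $\cH_t$, each suffix $Y^j_{>t}$ has distribution $\prod_{u>t}\hat D_u$. In particular, $\hat\mu_t=\E[\mu_n\mid\cH_t]$.

Set $K=\lceil\log_2(m/h)\rceil$. Let $\cT_0=\{n\}$, and obtain $\cT_k$ from $\cT_{k-1}$ by adding the $2^{-k}$-checkpoints. Let $\sigma_k(t)$ be the first element of $\cT_k$ that is at least $t$; this is a stopping time. With $p_k=h+k+1$, we have for $k\in[K]$
\begin{equation}\label{eq:param}
(\E|\cT_k|)^{1/p_k}\le(C\ell8^k)^{1/p_k}\le C,\qquad
\frac{p_k}m\le\frac{(k+2)h}m\le2(k+2)2^{-k}.
\end{equation}
Define $\xi_{k,s}=\E[\mu_{\sigma_{k-1}(s)}-\mu_s\mid\cH_s]$. Since $\sigma_{k-1}(\sigma_k(t))=\sigma_{k-1}(t)$, telescoping and the tower property give
\begin{equation}\label{eq:chain}
\hat\mu_t-\mu_t=\sum_{k=1}^K\E[\xi_{k,\sigma_k(t)}\mid\cH_t]+\E[\mu_{\sigma_K(t)}-\mu_t\mid\cH_t].
\end{equation}

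We first bound $M_k=\max_{s\in\cT_k}\|\xi_{k,s}\|_\cF$. Fix a deterministic $s$ and condition on $Y^1_{\le s}$. Let $\nu_j$ be the measure $\mu_{\sigma_{k-1}(s)}$ computed along the spliced sequence $(Y^1_{\le s},Y^j_{>s})$. The measures $\nu_1,\dots,\nu_m$ are independent and identically distributed, and their mean is $\mu_s$ by optional stopping. The sums of $b_u$ and of $q_u$ over $s<u\le\sigma_{k-1}(s)$ have the same expectation. Lemma~\ref{lem:check} therefore gives $\E\|\nu_1-\mu_s\|_\cF\le3\cdot2^{1-k}$; for $k=1$ this is trivial. As in Hoeffding's treatment of $U$-statistics~\cite{Ho63},
\[
\xi_{k,s}=\E\Bigl[\frac1m\sum_j(\nu_j-\mu_s)\Bigm|\cH_s\Bigr].
\]
Jensen's inequality, Lemma~\ref{lem:static} and~\eqref{eq:param} yield
\[
\E\bigl[\|\xi_{k,s}\|_\cF^{p_k}\bigm|Y^1_{\le s}\bigr]\le\delta_k^{p_k},\qquad
\delta_k=C(k+2)2^{-k/4}\sqrt{h/m}.
\]
The event $s\in\cT_k$ is determined by $Y^1_{\le s}$. Consequently,
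\[
\E M_k^{p_k}\le\sum_s\E\bigl[\mathbf 1[s\in\cT_k]\,\|\xi_{k,s}\|_\cF^{p_k}\bigr]\le\E|\cT_k|\,\delta_k^{p_k}.
\]
By~\eqref{eq:param}, $\|M_k\|_2\le C\delta_k$, and so $\sum_k\|M_k\|_2\le C\sqrt{h/m}$.

Next we bound the last term of~\eqref{eq:chain}. Let $b_u$ and $q_u$ refer to $\epsilon=2^{-K}\le h/m$, and put
\[
\hat q_u=\E[b_u\mid\cH_{u-1}]=\frac1m\sum_{j=1}^mb_u(Y^1_{<u},Y_{u,j}),\qquad
M'=\max_t\sum_{t<u\le\sigma_K(t)}\hat q_u.
\]
The event $u\le\sigma_K(t)$ belongs to $\cH_{u-1}$. By Lemma~\ref{lem:check}, the last term of~\eqref{eq:chain} has norm at most
\[
2\epsilon+\E\Bigl[\sum_{t<u\le\sigma_K(t)}b_u\Bigm|\cH_t\Bigr]\le2\epsilon+\E[M'\mid\cH_t].
\]
Now condition on all of $Y^1$. At most $|\cT_K|$ of the intervals $(t,\sigma_K(t)]$ are maximal. On each of them, the terms with $j=1$ contribute at most one to $m\sum_u\hat q_u$. The other terms are independent Bernoulli variables of total mean $(m-1)\sum_uq_u\le m\epsilon$. Summing $p_K$th moments and using~\eqref{eq:chernoff}, we get
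\[
\|M'\|_2\le(\E|\cT_K|)^{1/p_K}\,\frac{1+2m\epsilon+p_K}m\le C(K+2)\frac hm\le C\sqrt{\frac hm}.
\]

We have shown that $\Delta_t\le2\epsilon+\E[M'+\sum_kM_k\mid\cH_t]$ for every $t$. Doob's $L^2$ inequality gives
\[
\E\max_t\Delta_t(Y^1_{\le t})\le2\epsilon+2\|M'\|_2+2\sum_k\|M_k\|_2\le C\sqrt{h/m}.\qedhere
\]
\end{proof}

\section{Multiple choice model}
We now allow any number of decisions, real rewards, and random or adaptive arrival orders. A problem is a known tree of finite depth with four kinds of nodes. At a \emph{decision node}, we select one of finitely many children. At a \emph{chance node}, one of finitely many children is selected with known probabilities. A \emph{draw node} with label $i$ has a child for each value of $X_i$, and no label occurs twice on a path. A \emph{leaf} carries a reward $f\in[0,1]$. All data are measurable functions of the history.

The plug-in policy again runs backward induction with $\hat D_i$ in place of $D_i$. Its tie-breaking may use the history and the empirical distributions of the inputs not yet drawn. We define $\OPT$, $\hat V$ and $W$ through expected rewards, and~\eqref{eq:regret} remains valid.

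Define $Z_p$ to be $f^p$ at a leaf, the sum over the children at a decision node, and the true expectation over the children at a chance or draw node. When the inputs arrive in a fixed order and an action sequence $a$ earns $f(a,X)$, the value at the root is
\[
Z_p=\sum_a\E f(a,X)^p.
\]
For rewards in $\{0,1\}$, this is the expected number of action sequences that win in hindsight.

\begin{thm}\label{thm:multi}
For every problem and all distributions,
\[
\|\hat V-W\|_2\le\sqrt{\frac{Z_2}{m-1}}\quad(m\ge2),\qquad
\|\hat V-W\|_p\le4\sqrt{\frac pm}\,Z_p^{1/p}\quad(2\le p\le m/16).
\]
In particular, if $Z_1\le Z$, the regret of the plug-in policy is at most $10\sqrt{\max\{1,\ln Z\}/m}$.
\end{thm}

The regret bound is optimal up to a constant factor whenever it is less than one and $Z\ge1$. This follows from the two-step problem and the coin problem with $L=\lfloor Z\rfloor$ in the proof of Proposition~\ref{prop:lower}. To prove the theorem, we extend Lemma~\ref{lem:quad} to higher moments.

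\begin{lemma}\label{lem:power}
Let $2\le p\le m/16$, $\kappa=4\sqrt{p/m}$, and $\Psi(v,w)=\bigl((v-w)^2+\kappa^2v^2\bigr)^{p/2}$. With $Q$, $R$ and $\bar Q$ as in Lemma~\ref{lem:quad}, we have $\E\Psi(\bar Q,\E R)\le\E\Psi(Q,R)$.
\end{lemma}
\begin{proof}
Let $Q_1,\dots,Q_m$ be the copies of $Q$, and write $|\cdot|$ for the Euclidean norm on $\mathbb R^2$. Put
\[
x=(\E Q-\E R,\ \kappa\E Q),\qquad U=(Q-R,\ \kappa Q)-x,\qquad \zeta_j=\frac{Q_j-\E Q}m\,(1,\kappa).
\]
Let $y_j=\E|x+\zeta_1+\dots+\zeta_j|^p$, $A=|x|^2$ and $B=(\E|x+U|^p)^{2/p}$. We must show that $y_m^{2/p}\le B$.

The vectors $U$ and $\zeta_j$ have mean zero. Since $\kappa\le1$ and $|U|\ge\kappa|Q-\E Q|$, we have $\E|\zeta_j|^r\le(8pm)^{-r/2}\,\E|U|^r$ for all $r>0$. Moreover,
\begin{equation}\label{eq:clarkson}
\E|U|^2\le B-A,\qquad \E|U|^p\le2^{p-1}(B^{p/2}-A^{p/2}).
\end{equation}
The first inequality holds because $A+\E|U|^2=\E|x+U|^2\le B$. For the second, take expectations in Clarkson's inequality $|x+U/2|^p+|U/2|^p\le(|x+U|^p+|x|^p)/2$ and use $\E|x+U/2|^p\ge|x|^p$.

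The Hessian of $|z|^p$ has norm at most $p^2|z|^{p-2}$. The remainder in the first-order expansion of $|z+\zeta|^p$ around $z$ is therefore at most
\[
\frac{p^2}2(|z|+|\zeta|)^{p-2}|\zeta|^2\le\frac{3p^2}2|z|^{p-2}|\zeta|^2+\frac{p^p}2|\zeta|^p,
\]
as is seen by separating the cases $|\zeta|\le|z|/(p-1)$ and $|\zeta|>|z|/(p-1)$. By independence and Jensen's inequality,
\[
y_{j+1}\le y_j+\frac p2\,\alpha\,y_j^{1-2/p}+\beta,\qquad
\alpha=\frac{3\E|U|^2}{8m},\quad \beta=\frac12\Bigl(\frac p{8m}\Bigr)^{p/2}\E|U|^p.
\]
Let $g(y)=(y^{2/p}+\alpha)^{p/2}$. Convexity of $u\mapsto u^{p/2}$ gives $y_{j+1}\le g(y_j)+\beta$. Every iterate of $g$ has derivative at least one, so induction gives $y_j\le g^{\circ j}(y_0+j\beta)$. Hence
\begin{equation}\label{eq:iterate}
y_m^{2/p}\le(A^{p/2}+m\beta)^{2/p}+m\alpha.
\end{equation}
By~\eqref{eq:clarkson}, $m\alpha\le(B-A)/2$ and
\[
m\beta\le\frac p4\Bigl(\frac pm\Bigr)^{p/2-1}\,\frac{B^{p/2}-A^{p/2}}{2^{p/2}}
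\le\frac{B^{p/2}-A^{p/2}}{2^{p/2}}
\le\Bigl(\frac{A+B}2\Bigr)^{p/2}-A^{p/2}.
\]
The second step uses $p/m\le1/16$ and $p\,4^{1-p}\le1$. The third uses convexity of $u\mapsto u^{p/2}$ to shift both arguments by $A$. The right side of~\eqref{eq:iterate} is thus at most $(A+B)/2+(B-A)/2=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Define $\hat V$ and $W$ at each node for the subproblem that starts there. They depend only on the samples of inputs not yet drawn. We prove by induction from the leaves that every node satisfies
\[
\E\Psi(\hat V,W)\le\kappa^pZ_p.
\]
At a leaf, $\hat V=W=f$ and equality holds. At a decision node, $(\hat V,W)$ equals the pair of the selected child. Since $\Psi\ge0$, its potential is at most the sum of the potentials of all the children. At a chance node, we use convexity of $\Psi$.

At a draw node with label $i$, condition on the samples of all the other inputs. The pair $(Q(x),R(x))$ at the child $x$ is then a fixed function of $x$. The pair at the node is $(\int Q\,d\hat D_i,\int R\,dD_i)$. Lemma~\ref{lem:power} bounds its conditional expected potential by $\int\Psi(Q,R)\,dD_i$, and averaging completes the induction.

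Since $|v-w|^p\le\Psi(v,w)$, the $L^p$ bound follows. The same induction with $\Phi_0$ and Lemma~\ref{lem:quad} gives the $L^2$ bound.

For the last claim, take $p=2\max\{1,\ln Z\}$, so that $Z_p^{1/p}\le Z^{1/p}\le\sqrt e$. If $p\le m/16$, the claim follows from~\eqref{eq:regret} and $4\sqrt{2e}<10$. Otherwise the claimed bound exceeds one.
\end{proof}

The theorem counts action sequences, which can be far fewer than policies. For instance, any problem with $n$ binary decisions needs only $O(n/\epsilon^2)$ samples per input, without the support or monotonicity assumptions of~\cite{GHTZ21}. If at most $k$ inputs in a fixed order may be accepted, then $O(k\ln(en/k)/\epsilon^2)$ samples suffice for any reward in $[0,1]$. We finish by returning to the last success problem.

\begin{cor}\label{cor:last}
Let $m\ge2$. In every stopping problem with independent inputs and at most one winning time, in fixed or random order, the plug-in policy wins with probability at least $\OPT-1/\sqrt{m-1}$. In particular, this holds for Bruss's policy with the empirical success frequencies. For the last success problem, no policy has worst-case regret of smaller order than $1/\sqrt m$.
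\end{cor}
\begin{proof}
Represent a random order by chance nodes, and continue drawing inputs after stopping in order to determine the reward. Then $Z_2$ is the expected number of winning times, which is at most one. The first claim follows from Theorem~\ref{thm:multi} and~\eqref{eq:regret}. Bruss's decision at time $t$ is optimal after every history~\cite{B00} and uses only $X_t$ and the odds of later trials. With empirical odds it is therefore a plug-in policy. Finally, the two-step problem in Proposition~\ref{prop:lower} is the last success problem with $p_1=1$ and $p_2=1/2\pm\epsilon$.
\end{proof}

\end{document}
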